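\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A partially hyperbolic Franks--Manning theorem]{A Franks--Manning theorem for partially hyperbolic diffeomorphisms of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a chain recurrent partially hyperbolic diffeomorphism of $\T^d$ is dynamically coherent and center-fibered over its linear part if and only if it has one center-stable and one center-unstable integral manifold of subexponential growth. The center may have any dimension. Nothing is assumed about the isotopy class or about the linear part, whose partial hyperbolicity is one of the conclusions. When the center is one-dimensional, a single such manifold suffices and the diffeomorphism is leaf conjugate to its linear part.
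\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Franks and Manning \cite{Fr,Man}, an Anosov diffeomorphism of a torus is determined up to conjugacy by its action on homology. This action, the \emph{linear part} $A\in \mathrm{GL}(d,\Z)$, is hyperbolic, and the diffeomorphism is conjugate to it. One would like the same statement for a partially hyperbolic $f:\T^d\to\T^d$, with splitting $E^s\oplus E^c\oplus E^u$ and with center leaves in the role of points.

The first difficulty is that center leaves may not exist. The bundles $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ need not be tangent to invariant foliations, that is, $f$ need not be \emph{dynamically coherent}. This happens on $\T^3$ \cite{HHU}, and for transitive maps of other manifolds \cite{Wi,BGHP}. The second difficulty is that there is no obvious reason for $A$ to be partially hyperbolic.

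On $\T^3$ both difficulties were overcome with the theory of codimension one foliations \cite{BBI2,Ha1,Po,HP}. In higher dimension there are two main kinds of results. Brin \cite{Br} and Hammerlindl \cite{Ha1} assume absolute partial hyperbolicity and that all strong leaves are quasi-isometric. They obtain coherence and, for one-dimensional center, leaf conjugacy to $A$. Fisher, Potrie and Sambarino \cite{FPS} and Pi\~neyr\'ua and Sambarino \cite{PS} allow any center dimension. They assume that $f$ is joined, through partially hyperbolic maps, to a model that already has the desired structure. See also \cite{GS} for Anosov maps with jointly integrable strong bundles.

In this article we replace these assumptions by an intrinsic necessary and sufficient condition, for chain recurrent $f$. This covers all transitive and all volume preserving maps.

Let us describe the structure we are after. Fix a lift $\tilde f$. If $A$ is partially hyperbolic, there are unique continuous maps $H^u:\R^d\to E^u_A$ and $H^s:\R^d\to E^s_A$, at bounded distance from the linear projections, with $H^\sigma\tilde f=AH^\sigma$. Adapting the terminology of \cite{FPS}, we say that $f$ is \emph{center-fibered over $A$} if:
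\begin{itemize}
\item $A$ is partially hyperbolic, with bundles of the same dimensions as those of $f$;
\item $H^u$ and $H^s$ map each lifted unstable, respectively stable, leaf homeomorphically onto $E^u_A$, respectively $E^s_A$;
\item the fibers of $H^u$ and $H^s$ are the lifted leaves of invariant foliations tangent to $E^{cs}$ and $E^{cu}$.
\end{itemize}
In that case $f$ is dynamically coherent, and $(H^s,H^u)$ conjugates the action of $\tilde f$ on center leaves to $A|_{E^s_A\oplus E^u_A}$.

\begin{theoalph}\label{A}
Let $f:\T^d\to\T^d$ be a chain recurrent partially hyperbolic diffeomorphism with linear part $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] Each of $E^{cs}$ and $E^{cu}$ has a complete integral manifold of subexponential growth.
\item[(b)] For $\sigma=s,u$ there is a closed form of degree $\dim E^\sigma$ that is non-degenerate on $E^\sigma$.
\item[(c)] $f$ is dynamically coherent and has global product structure.
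\item[(d)] $f$ is center-fibered over $A$.
\end{enumerate}
They imply that the strong foliations are quasi-isometric.
\end{theoalph}

Condition (a) concerns only two immersed manifolds, which need not be invariant or belong to foliations. Condition (b) presupposes no integrability at all. It holds, for instance, if each strong bundle is transverse to a constant subspace of complementary dimension. Global product structure is the first requirement in the definition of a fibered lifted map in \cite{PS}. By (c)$\Rightarrow$(d), for chain recurrent maps of tori it already forces the quotient dynamics to be linear. The proof also applies to homotopy classes of skew products on $\T^d\times N$ (Corollary \ref{skew}).

For one-dimensional center we get a dichotomy. Put
$$u_n=\int|\det Df^n|_{E^u}|\,d\vol,\qquad s_n=\int|\det Df^{-n}|_{E^s}|\,d\vol .$$

\begin{theoalph}\label{B}
Let $f:\T^d\to\T^d$ be a chain recurrent partially hyperbolic diffeomorphism with $\dim E^c=1$. Exactly one of the following holds.
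\begin{enumerate}
\item[(i)] $f$ is dynamically coherent and leaf conjugate to its linear part $A$.
\item[(ii)] There is $C$ such that $\vol P\le C\vol\partial P$ for every compact integral manifold with boundary $P$ of $E^{cs}$ or $E^{cu}$, and $C^{-1}\le u_n/s_n\le C$ for all $n\geq0$.
\end{enumerate}
In particular (i) holds if one of the two bundles has a complete integral manifold of subexponential growth, or if $\sup|\det Df|_{E^u}|<e^{h_{top}(A)}$.
\end{theoalph}

When the strong bundles are lines, the conditions of Theorem \ref{A} follow from a bound on the center rates, in the spirit of \cite{BBI2} but for any center dimension.

\begin{theoalph}\label{C}
Let $f:\T^d\to\T^d$ be a chain recurrent partially hyperbolic diffeomorphism with $\dim E^s=\dim E^u=1$. Let $\mu_-$ and $\mu_+$ be the smallest and largest moduli of the eigenvalues of $A$. If $\mu_-<\|Df\,v\|<\mu_+$ for all unit $v\in E^c$, then $f$ is center-fibered over $A$. In particular it is dynamically coherent.
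\end{theoalph}

Let us say what is not proved. We do not decide whether case (ii) of Theorem \ref{B} occurs on a torus; it is the behavior of time-one maps of Anosov flows. For $\dim E^c>1$ we conjugate the leaf spaces, but we do not construct a leaf conjugacy on $\T^d$. Chain recurrence cannot be dropped from Theorem \ref{B}: the incoherent example of \cite{HHU} has a torus tangent to $E^{cu}$.

Our tool is the theory of foliation cycles of Plante, Ruelle and Sullivan \cite{Pl,RS,Su}. Closed forms as in (b) were used by Saghin and Xia \cite{SX} and by Saghin \cite{Sa} to compute unstable volume growth from homology. The idea of deriving coherence from properness of the semiconjugacy on strong leaves comes from \cite{Po,FPS,PS}. The new point is that properness and injectivity follow from the existence of a single cycle, with no deformation to a model.

\subsection*{Organization of the paper}
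Section \ref{prel} fixes the setting and contains the one lemma that uses recurrence. In Section \ref{cyc} we introduce cycles and show that they have full support. In Section \ref{lin} we deduce a spectral gap for the linear part. Section \ref{int} contains the integrability criterion. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{pA}, \ref{pB} and \ref{pC}.

\section{Preliminaries}\label{prel}

A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a splitting $E^s\oplus E^c\oplus E^u$ into non-zero continuous bundles such that, for some metric and all unit vectors at a common point,
$$\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df\,v^s\|<1<\|Df\,v^u\|.$$
The strong bundles are tangent to invariant foliations by planes \cite{HPS}. A dynamically coherent $f$ has \emph{global product structure} if, in the universal cover, each center-stable leaf meets each unstable leaf exactly once, and likewise for center-unstable and stable leaves. A \emph{leaf conjugacy} is a homeomorphism that sends center leaves to center leaves and intertwines the actions on them.

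An \emph{integral manifold} of a bundle is a connected immersed $C^1$ submanifold whose tangent spaces are fibers of the bundle. A complete one has \emph{subexponential growth} if its intrinsic balls satisfy $\liminf\frac1R\log\vol B(x,R)=0$.

We treat the two bundles $E^{cs}$ and $E^{cu}$ separately. Until the end of Section \ref{int}, $M$ is a closed connected manifold of dimension $m$, and $f$ is a chain recurrent $C^1$ diffeomorphism with a continuous invariant splitting $TM=E\oplus F$. We write $k=\dim F$ and assume $0<k<m$. We also assume that, for some $\kappa<1$,
$$\|Df^{-1}|_F\|\le\kappa,\qquad \|Df|_{E_x}\|\,\|Df^{-1}|_{F_{f(x)}}\|\le\kappa .$$
With an adapted metric \cite{Go}, this applies to $(f,E^{cs},E^u)$ and to $(f^{-1},E^{cu},E^s)$.

We suppose that $E$ and $F$ are oriented and that $f$ preserves the orientations. This can be arranged by passing to a finite cover and an iterate, which preserves chain recurrence. We orient $M$ by $F\oplus E$. Let $\cW$ be the foliation tangent to $F$, and let $\cW(x,r)$ be the closed ball of radius $r$ in the leaf $\cW(x)$.

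For a $k$-form $\xi$, let $\xi(F)$ be its value on the positive unit $k$-vector of $F$. Define $\theta(E)$ similarly for $(m-k)$-forms. Let $\nu$ be the continuous $k$-form with $\nu(F)=1$ whose contraction with every vector of $E$ vanishes. Put
$$J_n=\det Df^n|_F,\qquad a_n=\int_MJ_n\,d\vol .$$
Decomposing multivectors along $E\oplus F$ gives, for a $k$-form $\xi$ and a $(k-1)$-form $\beta$,
\begin{equation}\label{dom}
\big|f^{n*}\xi-(\xi(F)\circ f^n)J_n\nu\big|\le C\kappa^nJ_n\,|\xi|\circ f^n,\qquad |f^{n*}\beta|\le C\kappa^nJ_n\,|\beta|\circ f^n .
\end{equation}
Throughout, $C$ and $c$ are positive constants that do not depend on points or on $n$.

\begin{df}
A family of non-empty closed subsets of $M$ is \emph{uniformly thick} if for every $\e>0$ there is $\delta>0$ such that, for each $\Lambda$ in the family, $d(x,\Lambda)<\delta$ implies $\cW(x,\e)\cap\Lambda\ne\emptyset$.
\end{df}

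\begin{lem}\label{thick}
If the family $\{f^n(\Lambda)\}_{n\ge0}$ is uniformly thick, then $\Lambda=M$.
\end{lem}

\begin{proof}
Fix $\e>0$ and choose $\e'>0$ with $\kappa(\e+2\e')\le\e$. By thickness and continuity of $\cW$ there is $\delta>0$ with the following property: if $d(x,x')<\delta$ and $\cW(x',\e)$ meets $f^n(\Lambda)$, then $\cW(x,\e+2\e')$ meets $f^n(\Lambda)$.

A chain recurrent map of a compact connected metric space is chain mixing \cite{RW}. So there is $N$ such that any two points are joined by a $\delta$-pseudo-orbit of length exactly $N$. Given $x$, take such a pseudo-orbit $x=x_0,\dots,x_N$ with $x_N\in f^N(\Lambda)$.

If $\cW(x_{j+1},\e)$ meets $f^{j+1}(\Lambda)$, then so does $\cW(f(x_j),\e+2\e')$, and hence $\cW(x_j,\e)$ meets $f^j(\Lambda)$. By descending induction $\cW(x,\e)$ meets $\Lambda$. As $\e$ is arbitrary, $x\in\Lambda$.
\end{proof}

\section{Cycles}\label{cyc}

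\subsection{Definition and examples}

\begin{df}
A \emph{cycle} for $E$ is a closed current of the form $T=\tau\nu$, where $\tau$ is a non-zero finite positive measure.
\end{df}

Equivalently, $T$ acts on $(m-k)$-forms by integrating $\theta(E)$ against a non-zero positive measure, and it vanishes on exact forms. A cycle has a mass $\tau(M)$, a support, and a class $[T]\in H^k(M;\R)$. Pulling back by $f^{\pm1}$ sends cycles to cycles. No integrability of $E$ is assumed. When $E$ is tangent to a foliation, cycles are the transverse invariant measures \cite{Su}.

\begin{lem}\label{ex}
\begin{enumerate}
\item If $E$ has a complete integral manifold of subexponential growth, then it has a cycle.
\item If $\eta$ is a closed $k$-form with $\eta(F)>0$, then the currents $f^{n*}\eta/a_n$ have bounded mass and all their limits are cycles.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), which is Plante's argument \cite{Pl}, choose radii $R_j$ with $\vol B(x,R_j+1)/\vol B(x,R_j)\to1$. Let $\psi_j$ be a $1$-Lipschitz function on the integral manifold, equal to $1$ on $B(x,R_j)$ and to $0$ outside $B(x,R_j+1)$. By Stokes' theorem, every limit of the currents $\theta\mapsto\int\psi_j\theta/\vol B(x,R_j)$ is a cycle. Item (2) follows from \eqref{dom}.
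\end{proof}

We will need Sullivan's duality in the following form.

\begin{lem}\label{dual}
Let $\theta_0$ be a closed $(m-k)$-form such that $T(\theta_0)>0$ for every cycle $T$. Then there is a smooth form $\beta'$ with $(\theta_0+d\beta')(E)>0$ everywhere.
\end{lem}

\begin{proof}
Otherwise the affine space of functions $(\theta_0+d\beta')(E)$ misses the open cone of positive continuous functions. By the Hahn--Banach theorem, some non-zero positive measure annihilates every $d\beta'(E)$ and gives $\theta_0(E)$ a non-positive integral. This measure defines a cycle with $T(\theta_0)\le0$.
\end{proof}

\subsection{A flux inequality}

Use $\exp_x$ to obtain coordinates $(v,w)\in E_x\times F_x$ near each point $x$. An \emph{$r$-graph at $x$} is a disk $\{(\gamma(w),w):|w|\le2r\}$, where $\gamma$ is $C^1$ with $|\gamma|\le r$ and $\|D\gamma\|\le1$. There is $C_0$ such that, for small $r$ and $d(x,x')\le r/C_0$, the ball $\cW(x',C_0r)$ contains an $r$-graph at $x$.

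Call a continuous $k$-form $\xi$ \emph{$\alpha$-positive} if $|\xi-\xi(F)\nu|\le\alpha\,\xi(F)$ everywhere.

\begin{lem}\label{flux}
There are $\alpha,r_0>0$ such that, if $\xi$ is closed and $\alpha$-positive, $r\le r_0$, and $D_0,D_1$ are $r$-graphs at the same point, then
$$\int_{D_0\cap\{|w|\le r/2\}}\xi\ \le\ 4\int_{D_1}\xi .$$
\end{lem}

\begin{proof}
Let $\gamma_0,\gamma_1$ define the graphs, and put $\Phi(t,w)=((1-t)\gamma_0(w)+t\gamma_1(w),w)$. For small $\alpha$ and $r_0$, the form $\xi$ is a non-negative multiple of the volume form $dw$, up to a small relative error. Since $|\partial_t\Phi|\le2r$, we can write
$$\Phi^*\xi=a\,dw+dt\wedge b,\qquad a\ge0,\quad |b|\le ra .$$
The function $\phi=\max\{0,(1+t)r-|w|\}$ therefore satisfies $d\phi\wedge\Phi^*\xi\ge0$. By Stokes' theorem,
$$\int_{D_0}\max\{0,r-|w|\}\,\xi\ \le\ \int_{D_1}(2r-|w|)\,\xi ,$$
which gives the inequality. If $\xi$ is only continuous, Stokes' theorem is justified by mollifying $\xi$ in the chart.
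\end{proof}

Let one of the two graphs run over the flat disks $\{v=\text{const}\}$. This gives two consequences for closed $\alpha$-positive forms.
\begin{itemize}
\item[(F1)] There is $r_1>0$ such that $\int_{\cW(x,r_1)}\xi\le C\int_{B(x,1)}|\xi|$ for all $x$.
\item[(F2)] If $\xi$ vanishes at all points of an $r$-graph at $x$, then it vanishes on $\{|v|\le r,\ |w|\le r/2\}$.
\end{itemize}

\subsection{Full support}

\begin{prop}\label{full}
Every cycle has full support. It is cohomologous to a smooth closed form $\eta$ with $\eta(F)>0$ everywhere.
\end{prop}

\begin{proof}
Regularize a cycle $T$ by averaging its pull-backs under a submersive family of diffeomorphisms close to the identity. On a torus this is convolution. We obtain smooth closed $\alpha$-positive forms $T_\e$ cohomologous to $T$. They converge to $T$, are supported in shrinking neighborhoods of $\operatorname{supp}T$, and satisfy $T_\e(F)>0$ on $\operatorname{supp}T$.

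If an $r$-graph at $z$ misses $\operatorname{supp}T$, then $T_\e$ vanishes on it for small $\e$. By (F2), $z\notin\operatorname{supp}T$. Hence $d(x,\operatorname{supp}T)\le r/C_0$ implies that $\cW(x,C_0r)$ meets $\operatorname{supp}T$.

So the supports of all cycles form a uniformly thick family. This family is $f$-invariant, and Lemma \ref{thick} gives $\operatorname{supp}T=M$. Take $\eta=T_\e$.
\end{proof}

\section{The linear part}\label{lin}

The next statement is a Perron--Frobenius theorem in cohomology.

\begin{prop}\label{PF}
Suppose that $E$ has a cycle. Then $f^*:H^k(M;\R)\to H^k(M;\R)$ has a simple eigenvalue $\rho>0$ that is strictly larger than the modulus of every other eigenvalue. The classes of cycles form a single ray in its eigenspace. The spectral radius of $f^*$ on $H^{k-1}(M;\R)$ is at most $\kappa\rho$.
\end{prop}

\begin{proof}
Let $\cK$ be the open convex cone of classes of closed forms $\eta$ with $\eta(F)>0$. Let $\cC$ be the set of classes of cycles. By Proposition \ref{full}, $\cC\subset\cK$.

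We first show that $0\notin\cK$. Suppose $d\beta(F)>0$, and fix a smooth form $\theta$ with $\theta(E)>0$. For large $n$, \eqref{dom} gives
$$c\,a_n\le\int f^{n*}d\beta\wedge\theta=\pm\int f^{n*}\beta\wedge d\theta\le C\kappa^na_n ,$$
which is absurd.

So the classes of cycles of mass one form a compact convex set that misses $0$. Hence $\cC$ is a convex cone with compact base, closed in $H^k\setminus\{0\}$, and invariant under $f^*$ and its inverse. By Brouwer's theorem there are $\omega\in\cC$ and $\rho>0$ with $f^*\omega=\rho\omega$.

By Lemma \ref{ex}(2), for each $\zeta\in\cK$ the sequence $f^{n*}\zeta/a_n$ is bounded and its limit points lie in $\cC$. Taking $\zeta=\omega$ gives $c\rho^n\le a_n\le C\rho^n$. Since $\cK$ is open, $Q=f^*/\rho$ has bounded positive powers.

Let $V$ be the invariant subspace of $Q$ corresponding to the eigenvalues of modulus one, and let $\Pi$ be the spectral projection onto $V$. On $V$ the powers of $Q$ lie in a compact group, so $\Pi=\lim Q^{n_j}$ for some $n_j\to\infty$. Therefore $\Pi(\cK)\subset\cC$, and so
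$$V\cap\cK=V\cap\cC .$$
This set is open and closed in $V\setminus\{0\}$. It contains $\omega$ and does not contain $-\omega$. Thus $V\setminus\{0\}$ is disconnected, and $V=\R\omega$.

Since $\Pi$ does not vanish on $\cC$, we have $\|\zeta\|\le C\|\Pi\zeta\|$ on $\cC$. So for $\zeta\in\cC$ the sequence $Q^{-n}\zeta$ is bounded, and
$$\zeta-\Pi\zeta=Q^n(1-\Pi)Q^{-n}\zeta\longrightarrow0 .$$
Hence $\cC=\R_{>0}\,\omega$. The last assertion follows from the second inequality in \eqref{dom} and $a_n\le C\rho^n$.
\end{proof}

\begin{df}\label{factor}
A \emph{linear factor} of $f$ is a smooth map $p:M\to\T^d$ together with $A\in\mathrm{GL}(d,\Z)$ such that:
\begin{itemize}
\item $p$ is surjective on $\pi_1$ and $p^*$ is injective on real cohomology;
\item $p\circ f$ is homotopic to $A\circ p$;
\item the spectral radius of $f^*$ on $H^k(M;\R)$ equals that of $\Lambda^kA$.
\end{itemize}
\end{df}

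If $M=\T^d$, the identity map and the linear part of $f$ always form a linear factor.

Assume from now on that $E$ has a cycle and that $(p,A)$ is a linear factor. Order the eigenvalues of $A$ so that $|\lambda_1|\ge\dots\ge|\lambda_d|$. By Proposition \ref{PF}, $\rho$ is a simple dominant eigenvalue of $\Lambda^kA$, and $|\lambda_1\cdots\lambda_{k-1}|\le\kappa\rho$. In particular $\rho>1$, so $k<d$, and
\begin{equation}\label{gap}
|\lambda_k|>\max\{1,|\lambda_{k+1}|\},\qquad \lambda_1\cdots\lambda_k=\rho .
\end{equation}
Write $\R^d=F_A\oplus E_A$, where $F_A$ corresponds to $\lambda_1,\dots,\lambda_k$.

Let $\hat M$ be the $\Z^d$-cover of $M$ induced by $p$. Fix lifts $\hat f$ and $\hat p=(p_F,p_E):\hat M\to F_A\oplus E_A$. We keep the notation $E$, $F$, $\cW$ for the lifted objects. As $\hat p\hat f-A\hat p$ is bounded and $A|_{F_A}$ is expanding, the limit
$$H=\lim_{n\to\infty}A^{-n}p_F\hat f^n:\hat M\to F_A$$
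is uniform. This is Franks' semiconjugacy \cite{Fr}. It satisfies $H\hat f=AH$ and $|H-p_F|\le C$. Deck transformations change it by translations, so it is uniformly continuous.

\section{An integrability criterion}\label{int}

\begin{thm}\label{main}
Suppose that $E$ has a cycle and that $f$ has a linear factor. Then:
\begin{enumerate}
\item $H$ maps each leaf of $\cW$ in $\hat M$ homeomorphically onto $F_A$, and these leaves are quasi-isometrically embedded;
\item the fibers of $H$ are the lifted leaves of an $f$-invariant foliation tangent to $E$;
\item for each fiber $Z$, projecting to $Z$ along $\cW$ and applying $H$ gives a homeomorphism $\hat M\to Z\times F_A$.
\end{enumerate}
\end{thm}

The proof has four steps. On each leaf we show that $H$ is proper, that it has positive local degrees, and that it has no branch points. Then we study its fibers.

\subsection{Properness}

Let $\omega_F$ and $\omega_E$ be the pull-backs by $p_F$ and $p_E$ of constant volume forms on $F_A$ and $E_A$. They descend to $M$. By Proposition \ref{PF} we can orient $F_A$ so that the class of every cycle is a positive multiple of $[\omega_F]$. By Proposition \ref{full} there is a form
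$$\eta=\omega_F+d\beta\qquad\text{with }\eta(F)>0 .$$

Since $p^*$ is injective, Poincar\'e duality gives a closed form $\sigma$ with $\int_M\omega_F\wedge\omega_E\wedge\sigma>0$. If $M=\T^d$, then $\sigma$ is a constant. Every cycle is positive on $\omega_E\wedge\sigma$, so Lemma \ref{dual} gives a form
$$\theta=\omega_E\wedge\sigma+d\beta'\qquad\text{with }\theta(E)>0 .$$

We localize these forms on $\hat M$, keeping them closed and positive. Let $g(t)=\exp(-\e\sqrt{1+|t|^2})$, so that $|dg|\le\e g$. For $y\in F_A$ and $z\in E_A$ put $g_y=g(p_F-y)$ and $g'_z=g(p_E-z)$. Define
\begin{align*}
\eta_y&=g_y\,\omega_F+d(g_y\beta)=g_y\eta+dg_y\wedge\beta,\\
\theta_z&=g'_z\,\omega_E\wedge\sigma+d(g'_z\beta')=g'_z\theta+dg'_z\wedge\beta' .
\end{align*}
Both forms are closed, because $dg_y\wedge\omega_F=0$ and $dg'_z\wedge\omega_E=0$. We fix $\e$ so small that
\begin{equation}\label{loc}
|\eta_y|\le Cg_y,\quad \eta_y(F)\ge cg_y,\qquad |\theta_z|\le Cg'_z,\quad \theta_z(E)\ge cg'_z .
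\end{equation}

\begin{prop}\label{volume}
For every leaf $L$ of $\cW$ in $\hat M$ and every $y\in F_A$, we have $\int_Lg_y\,d\vol_L\le C$.
\end{prop}

\begin{proof}
We claim that the number
$$I=\int_{\hat M}\hat f^{n*}\eta_y\wedge\theta_z$$
does not depend on $n$, $y$ or $z$.

For fixed $n$, the forms $\hat f^{n*}\eta_y$ and $\hat f^{n*}(g_y\beta)$ decay exponentially in $|p_F|$. The forms $\theta_z$ and $g'_z\beta'$ decay exponentially in $|p_E|$. Since $\hat M$ has polynomial volume growth, Stokes' theorem removes the exact terms. What remains is $\int q^*\Omega\wedge\sigma$, where $q=(p_F\hat f^n,p_E)$ and $\Omega$ is a top-degree form on $\R^d$ whose integral is independent of $y$ and $z$.

For compactly supported $\Omega$, such an integral depends only on $\int\Omega$ and on the proper homotopy class of $q$. This extends to our $\Omega$ by dominated convergence. The map $q$ is at bounded distance from $(A^np_F,p_E)$, and $\det A|_{F_A}>0$. So $q$ is properly homotopic to $\hat p$, and the claim follows.

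By \eqref{dom} and \eqref{loc} there is $n_0$, independent of $y$ and $z$, such that for $n\ge n_0$ the form $\hat f^{n*}\eta_y$ is $\alpha$-positive and
$$\hat f^{n*}\eta_y\wedge\theta_z\ \ge\ c\,g'_z\,|\hat f^{n*}\eta_y|\,d\vol\qquad\text{on all of }\hat M .$$
Given $x\in\hat M$, take $z=p_E(x)$. Then $g'_z\ge c$ on $B(x,1)$, so $\int_{B(x,1)}|\hat f^{n*}\eta_y|\le CI$. By (F1) and \eqref{loc},
$$\int_{\hat f^n(\cW(x,r_1))}g_y\,d\vol\ \le\ C\int_{\cW(x,r_1)}\hat f^{n*}\eta_y\ \le\ C .$$
Now fix $x_0\in L$ and take $x=\hat f^{-n}(x_0)$. The domain on the left contains $\cW(x_0,\kappa^{-n}r_1)$, and these balls exhaust $L$.
\end{proof}

Covering a ball of $F_A$ by unit balls, we deduce
\begin{equation}\label{poly}
\vol_L\{x\in L:|H(x)-y|\le R\}\le C(1+R)^k .
\end{equation}

\begin{cor}\label{proper}
The restriction of $H$ to each leaf is proper, and the cardinality of its fibers is uniformly bounded.
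\end{cor}

\begin{proof}
Unit balls in leaves have volume at least $c$, and their images under $H$ have diameter at most $C$. By \eqref{poly}, the preimage in $L$ of a ball of radius $R$ contains a bounded number of points at mutual leaf distance greater than $2$. The bound depends only on $R$. This proves properness.

Finitely many points of one leaf with the same image under $H$ become $2$-separated after forward iteration, and they still have the same image. So their number is bounded.
\end{proof}

\subsection{Local degrees}

By Corollary \ref{proper}, the map $H|_{\cW(x)}$ has a local degree $i(x)$ at each point $x$. It is invariant under $\hat f$ and under deck transformations.

\begin{lem}\label{degree}
For every $x$ we have $i(x)\ge1$.
\end{lem}

\begin{proof}
Let $U\subset\cW(x)$ be a closed disk around $x$ that contains no other preimage of $H(x)$. Put $U_n=\hat f^n(U)$ and $y_n=A^nH(x)$. The distance from $y_n$ to $H(\partial U_n)$ tends to infinity.

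Fix a large $R$. Since $|H-p_F|\le C$, for large $n$ the set $p_F(\partial U_n)$ misses the closed ball $B(y_n,R+1)$, and $p_F|_{U_n}$ has degree $i(x)$ over this ball. Let $\chi$ be a function on $F_A$ with $0\le\chi\le1$ and $|d\chi|\le C$, equal to $1$ on $B(y_n,R)$ and supported in $B(y_n,R+1)$. Then
$$\int_{U_n}\chi(p_F)\,\eta_{y_n}=i(x)\int_{F_A}\chi(t)\,g(t-y_n)\,dt\ -\int_{U_n}d(\chi(p_F))\wedge g_{y_n}\beta .$$

The integrand on the left is non-negative, and $U_n$ contains $\cW(\hat f^n(x),1)$ for large $n$. So the left side is at least a constant $c$ that does not depend on $R$. By \eqref{poly}, the last integral is at most $CR^ke^{-\e R}$ in absolute value. For large $R$ this forces $i(x)>0$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{inj}
The restriction of $H$ to each leaf is a homeomorphism onto $F_A$.
\end{prop}

\begin{proof}
Let $B=\{x:i(x)\ge2\}$. We regard it as an $f$-invariant subset of $M$, and we show that it is empty.

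\emph{The set $B$ is closed.} Suppose $i(x)=1$ and take $r$ small. For $x'$ near $x$, the degree of $H$ on $\cW(x',r)$ at $H(x')$ is $1$, by homotopy invariance. This degree is a sum of local degrees, each at least $1$. So $i(x')=1$, and $x'$ is the only preimage of $H(x')$ in $\cW(x',r)$. In particular, outside $B$ the map $H$ is a local homeomorphism on leaves.

\emph{The set $B$ is not all of $M$.} On a leaf, choose a value $y$ with the largest number of preimages, and take disjoint neighborhoods of them. By Lemma \ref{degree}, each value near $y$ has a preimage in each neighborhood. By maximality it has exactly one. So $H$ is injective near these points, and their local degree is $1$.

\emph{If $B$ is non-empty, it is uniformly thick.} Otherwise there are $\e_0>0$ and points $x_j\to x\in B$ such that $\cW(x_j,\e_0)$ misses $B$. Choose $r<\e_0$ so that $x$ is the only preimage of $y=H(x)$ in $\cW(x,r)$. Choose $\delta$ with $0<2\delta<d(y,H(\partial\cW(x,r)))$.

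For large $j$, let $U_j$ be the component of $\cW(x_j)\cap H^{-1}(B(y,\delta))$ that contains $x_j$. It lies in $\cW(x_j,r)$. So $H:U_j\to B(y,\delta)$ is a proper local homeomorphism onto a ball, hence a homeomorphism. By uniform continuity of $H$, the set $U_j$ contains $\cW(x_j,r')$ for some $r'\in(0,r)$ independent of $j$. The degree of $H$ on $\cW(x_j,r')$ at $H(x_j)$ is therefore $1$. For large $j$ this degree equals $i(x)\ge2$, a contradiction.

By Lemma \ref{thick}, $B$ is empty. So $H$ is a proper local homeomorphism from each leaf to $F_A$. It is then a covering, and hence a homeomorphism.
\end{proof}

\subsection{The foliation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h(x,y)$ be the point of $\cW(x)$ at which $H$ takes the value $y$. By stability of the degree, $h$ is continuous and its leaf distance to $x$ is locally bounded. This proves (3), and it shows that the fibers of $H$ are connected.

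By cocompactness, the leaf distance from $x$ to $h(x,y)$ is bounded when $|y-H(x)|\le1$. Subdividing segments of $F_A$, we get
$$d_{\cW}(x,x')\le C|H(x)-H(x')|+C\le C\,d(x,x')+C$$
for points on a common leaf. With Proposition \ref{inj}, this proves (1).

For nearby points, call $\exp_x^{-1}(x')$ their \emph{chord}. We claim that, as the length of a chord between points of a common fiber tends to zero, its direction tends to $E$.

Fix a small $r$. On chords of length at most a fixed multiple of $r$, the map $\hat f$ acts as its derivative, up to a small relative error. So it preserves and expands the cone $\{|v_E|\le|v_F|\}$, while $\hat f^{-1}$ preserves the cone $\{|v_F|\le|v_E|\}$.

Suppose that there are arbitrarily short chords in fibers whose directions stay away from $E$. After a bounded number of iterates they enter the first cone. Iterate each one for as long as its length is at most $r$, and take a limit modulo deck transformations. We obtain points $z\ne z'$ in one fiber, all of whose backward chords lie in the first cone and have length at most $r$.

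Let $z''$ be a point of the local leaf of $z$ whose chord to $z'$ lies in the second cone. Suppose $z''\ne z'$. By domination, the backward iterates of this chord become much longer than those of the chords from $z$ to $z'$ and from $z$ to $z''$. This violates the triangle inequality. So $z'=z''\in\cW(z)$, which contradicts Proposition \ref{inj}. The claim is proved.

It follows that, in the coordinates $(v,w)$ near any point, the map $(v,H)$ is locally injective. By invariance of domain it is a chart. In this chart each fiber is a graph over $v$, and by the claim the graph is $C^1$ and tangent to $E$. So the fibers form a foliation tangent to $E$. They are permuted by $\hat f$ and by the deck transformations, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{A}}\label{pA}

Assume (a) or (b). Pass to a finite cover, which is again a torus, and to an iterate, so that all bundles are oriented and the orientations are preserved. By Lemma \ref{ex}, both $E^{cs}$ and $E^{cu}$ have cycles. Apply \eqref{gap} and Theorem \ref{main} to $f$ and to $f^{-1}$.

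We find that the $\dim E^u$ largest eigenvalues of $A$ are expanding, that the $\dim E^s$ smallest are contracting, and that each group is separated in modulus from the others. So $A$ is partially hyperbolic with the right dimensions. The maps $H^u$ and $H^s$ do not change on passing to a cover or an iterate. Hence their fibers define invariant foliations for the original $f$. This proves (d), and also the quasi-isometry of the strong foliations.

Let us justify the statement about center leaves made in the introduction. The map $H^u$ is constant on stable leaves, because it is uniformly continuous and $A$ expands $E^u_A$. So a fiber $Z$ of $H^u$ is saturated by stable leaves. Let $Z'$ be a fiber of $H^s$. Theorem \ref{main}(3) gives
\begin{equation}\label{prod}
\R^d\cong Z\times E^u_A\cong (Z\cap Z')\times E^s_A\times E^u_A .
\end{equation}
Thus $Z\cap Z'$ is connected. So the fibers of $(H^s,H^u)$ are exactly the center leaves, and $(H^s,H^u)$ identifies the leaf space with $E^s_A\oplus E^u_A$.

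The implication (d)$\Rightarrow$(c) is immediate. Assume (c). A lifted center-stable leaf meets each unstable plaque at most once, so its volume in unit balls of $\R^d$ is bounded. Its intrinsic balls of radius $R$ therefore have volume $O(R^d)$. The same holds for center-unstable leaves, which gives (a).

Finally assume (d). The maps $H^u$ and $H^s$ orient $E^u$ and $E^s$ on $\T^d$ itself, so no cover is needed. Since (a) holds, there are cycles. Proposition \ref{full}, applied to $f^2$ and $f^{-2}$, gives (b). \qed

\medskip
The same argument applies to the homotopy classes of the products and skew products considered in \cite{PS}.

\begin{cor}\label{skew}
Let $N$ be a closed connected oriented manifold. Let $f_0$ be a partially hyperbolic skew product on $\T^d\times N$ over a partially hyperbolic automorphism $A$, whose strong bundles project isomorphically onto those of $A$. Let $f$ be a chain recurrent partially hyperbolic diffeomorphism homotopic to $f_0$, with orientable bundles of the same dimensions.

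If $f$ satisfies (a) or (b), then it is dynamically coherent. Its action on the center leaves in $\R^d\times N$ is conjugate to $A|_{E^s_A\oplus E^u_A}$.
\end{cor}

\begin{proof}
Let $k=\dim E^u$. The unstable Jacobian of $f_0^n$ is comparable to $|\det A|_{E^u_A}|^n$. By \eqref{dom}, the spectral radius of $f^*=f_0^*$ on $H^k$ is at most $|\det A|_{E^u_A}|$, which is the spectral radius of $\Lambda^kA$. So the projection to $\T^d$ is a linear factor of $f$. The same holds for $f^{-1}$. Apply Theorem \ref{main} to $f^2$ and $f^{-2}$ and argue as above.
\end{proof}

\begin{rem}
Suppose that $f$ is absolutely partially hyperbolic with quasi-isometric strong foliations. Brin \cite{Br} shows that $f$ is coherent, by proving that no lifted curve tangent to $E^{cs}$ joins two points of an unstable leaf, and symmetrically. So (a) holds. For chain recurrent maps of tori, Theorem \ref{A} thus answers Question 1.2 of \cite{Ha2}: such an $f$ has global product structure.

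Question 2 of \cite{FPS} asks for a coherent map that is not center-fibered. By Theorem \ref{A}, in a chain recurrent example all the leaves of one of the two foliations would have exponential growth.
\end{rem}

\section{Leaf conjugacy and proof of Theorem \ref{B}}\label{pB}

We first check that condition (a) is necessary for leaf conjugacy, in any center dimension.

\begin{lem}\label{nec}
If $f$ is dynamically coherent and leaf conjugate to a partially hyperbolic automorphism with bundles of the same dimensions, then its center-stable and center-unstable leaves have polynomial growth.
\end{lem}

\begin{proof}
Let $\tilde h$ be a lift of the leaf conjugacy, and let $G$ be its strong unstable coordinate. Then $G$ is constant on center leaves. It is uniformly continuous and semiconjugates $\tilde f$ to an expanding affine map, so it is also constant on stable leaves. Hence $\tilde h$ maps each center-stable leaf into an affine space of the same dimension.

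By invariance of domain and uniform continuity of $\tilde h^{-1}$, the image of a plaque of fixed size contains a ball of fixed size in that space. Disjoint plaques give disjoint balls, and $\tilde h$ is coarsely Lipschitz. This gives polynomial growth. The center-unstable case is symmetric.
\end{proof}

In the rest of this section $f$ is as in Theorem \ref{B}. We use two known facts.
\begin{itemize}
\item[(K1)] A codimension one $C^0$ foliation of a simply connected manifold by simply connected leaves has no closed transversal. So a transversal meets each leaf at most once. This is Haefliger's argument; see \cite{So} for the $C^0$ case.
\item[(K2)] If $\dim E^c=1$, the union of the local unstable leaves through a short arc tangent to $E^c$ is a $C^1$ disk tangent to $E^{cu}$ \cite{BBI1}.
\end{itemize}

\begin{prop}\label{one}
If one of $E^{cs}$ and $E^{cu}$ has a cycle, then so does the other.
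\end{prop}

\begin{proof}
Say that $E^{cs}$ has a cycle. By Theorem \ref{main} it is tangent to a foliation whose lifted leaves $L$ satisfy $L\times E^u_A\cong\R^d$. So these leaves are simply connected, and unstable holonomy between any two of them is a homeomorphism. Each $L$ meets small balls inside a single plaque. It is foliated by stable leaves, with codimension one.

By (K1), a curve in $L$ tangent to $E^c$ meets each stable leaf at most once. Hence, for a uniform $r>0$, such a curve meets each ball of radius $r$ only within one arc of length at most $Cr$.

By Peano's theorem there is a complete curve $\gamma\subset L$ tangent to $E^c$. By the previous paragraph it is a properly embedded line. Let $\Sigma$ be the union of the unstable leaves through $\gamma$.

For any lifted center-stable leaf $L'$, the set $\gamma'=\Sigma\cap L'$ is the holonomy image of $\gamma$. So it is a properly embedded line. It is tangent to $E^c$: iterate a compact piece backwards until the holonomy is local, and apply (K2). Thus $\gamma'$ is also a complete center curve, and it meets each small ball within one short arc.

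It follows that, near each of its points, $\Sigma$ coincides on a ball of uniform radius with the local unstable saturation of one center arc. By (K2), $\Sigma$ is a complete integral manifold of $E^{cu}$, and its volume in unit balls of $\R^d$ is bounded. So it has polynomial growth, and Lemma \ref{ex} gives a cycle.
\end{proof}

The next step is the averaging argument of Hammerlindl \cite{Ha1}.

\begin{prop}\label{leaf}
If $f$ is center-fibered over $A$, then it is leaf conjugate to $A$.
\end{prop}

\begin{proof}
Put $\pi=H^s+H^u$. By \eqref{prod}, its fibers are the center leaves and they are lines. Each lies at bounded distance from a line parallel to $E^c_A$ and meets small balls inside a single plaque. Let $\phi_t$ be a unit speed flow along these leaves in $\R^d$. Identify $E^c_A$ with $\R$, and let $\ell$ be the linear projection onto it.

There is $T$ such that $\ell(\phi_tx)\ne\ell(x)$ for all $x$ and all $|t|\ge T$. Otherwise there are $x_j$ and $|t_j|\to\infty$ with $|\phi_{t_j}x_j-x_j|$ bounded. After integer translations we may assume $x_j\to x$ and $\phi_{t_j}x_j\to x'$. Then $\pi(x)=\pi(x')$, so $x'=\phi_tx$ for some $t$. The points $\phi_{t_j}x_j$ and $\phi_tx_j$ are close and lie on the same leaf, hence on the same plaque. So $t_j\to t$, a contradiction.

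Reversing the flow if necessary, we have $\ell(\phi_tx)>\ell(x)$ for all $x$ and all $t\ge T$. This property determines the direction of the flow, so $\phi$ commutes with $\Z^d$. Define
$$h(x)=\pi(x)+\frac1T\int_0^T\ell(\phi_tx)\,dt .$$
Along the flow, the second term has derivative $(\ell(\phi_Tx)-\ell(x))/T>0$. So $h$ is injective. It is continuous and commutes with integer translations, so it descends to a homeomorphism of $\T^d$. It maps center leaves onto lines parallel to $E^c_A$. Since $\pi\tilde f=A\pi$, it is a leaf conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We work in the oriented cover when speaking of cycles. If either bundle has a cycle, both do by Proposition \ref{one}. Then $f$ is center-fibered over $A$, as in Section \ref{pA}, and (i) holds by Proposition \ref{leaf}.

Suppose that neither bundle has a cycle. Lemma \ref{dual} with $\theta_0=0$ gives, for each bundle, an exact form that is positive on it. Stokes' theorem then gives the isoperimetric inequality in (ii).

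Let $k=\dim E^u$. By domination and the change of variables $x\mapsto f^n(x)$,
\begin{equation}\label{cu}
\int\|\Lambda^{k+1}Df^n\|\le C\int|\det Df^n|_{E^{cu}}|\le Cs_n .
\end{equation}
Take a smooth $k$-form $\xi$ with $\xi(E^u)>0$. By \eqref{dom}, every limit of the currents $f^{n*}\xi/u_n$ has the form $\tau\nu$ with $\tau$ positive and non-zero. By \eqref{cu}, their differentials have mass at most $Cs_n/u_n$. If $\liminf s_n/u_n=0$, we obtain a cycle for $E^{cs}$. Symmetrically, if $\liminf u_n/s_n=0$ we obtain a cycle for $E^{cu}$. Both are excluded, so (ii) holds.

A complete manifold of subexponential growth does not satisfy a linear isoperimetric inequality. So, by Lemma \ref{nec}, (i) and (ii) exclude each other. This also proves the first sufficient condition for (i).

For the second, note that for every $j$,
$$\|\Lambda^jDf^n\|\le C\max\big\{|\det Df^n|_{E^u}|,\ |\det Df^n|_{E^{cu}}|\big\}.$$
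Integrating gives $\|\Lambda^jA^n\|\le C(u_n+s_n)$, and hence $u_n+s_n\ge c\,e^{nh_{top}(A)}$. If $\sup|\det Df|_{E^u}|<e^{h_{top}(A)}$, then $s_n/u_n\to\infty$ and (ii) fails.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{pC}

By Theorem \ref{A} and symmetry, it suffices to find a complete integral manifold of $E=E^{cs}$ with polynomial growth. Here $F=E^u$ is a line field.

Since $\mu_-<\mu_+$ and $|\det A|=1$, we have $\mu_+>1$. Choose an eigenvalue $\lambda$ with $|\lambda|=\mu_+$, and a linear map $\ell:\R^d\to\mathbb C$ with $\ell A=\lambda\ell$ and $\operatorname{Re}\ell\ne0$. The limit $G=\lim\lambda^{-n}\ell\tilde f^n$ is continuous, is at bounded distance from $\ell$, and satisfies $G\tilde f=\lambda G$.

By hypothesis, the length of a curve tangent to $E$ grows under iteration at a rate smaller than $|\lambda|$. So $G$ is constant along such curves. Put $h=\operatorname{Re}G$. It is non-constant, and integer translations change it by constants.

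\emph{The function $h$ is not constant on any arc transverse to $E$.} By Peano's theorem, every point near an interior point of such an arc is joined to the arc by a short curve tangent to $E$. For $r$-graphs at $z$, this holds on a neighborhood of $z$ whose size depends only on $r$. So a function that is constant along $E$-curves and on the arc is constant on that neighborhood.

Let $\Lambda\subset\T^d$ be the non-empty closed set of points at which $h$ is not locally constant. Then $f^n(\Lambda)$ is the corresponding set for $h\circ\tilde f^{-n}$, which is also constant along $E$-curves. By the previous observation, every $r$-graph at a point of $f^n(\Lambda)$ meets $f^n(\Lambda)$. So these sets are uniformly thick, and $\Lambda=\T^d$ by Lemma \ref{thick}. The same observation now gives the assertion.

\emph{The bundle $E$ is tangent to a foliation.} In the coordinates $(v,w)$, the lifts tangent to $E$ of a path in the $v$-variables solve a scalar differential equation with continuous right side. The endpoints of the lifts from a given point fill an interval in a $w$-line. The function $h$ is constant on this interval, so it is a single point. Lifts are therefore unique, and they depend continuously on the path.

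When a loop in the $v$-variables is contracted, the endpoint of its lift moves continuously in a $w$-line and in a level set of $h$. So it does not move, and loops lift to loops. The lifts from a point thus sweep out a $C^1$ graph tangent to $E$. These graphs form a foliation, and $h$ is constant on its leaves.

\emph{Some leaf has polynomial growth.} Fix $r$ so small that unstable arcs of length $2r$ lie in foliation boxes. By compactness, $h$ oscillates by more than some $\delta>0$ on each unstable arc of length $r$.

Orient $F$ on $\R^d$. Choose a positively oriented unstable arc on which $h$ goes from a value $a$ to a value $b$, with $0<|b-a|<\delta$, and stays strictly between them in the interior. Call any arc with these properties, for the same $a$ and $b$, a \emph{crossing}. Every crossing is shorter than $r$. By uniform continuity of $h$, it is longer than some $r'>0$.

Holonomy preserves $h$, so it sends crossings to crossings. Since their lengths stay below $r$, this can be continued along a whole leaf. Hence every point of the leaf $L$ through the initial point of our arc is the initial point of a crossing.

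We have $h=a$ on $L$, while $h\ne a$ in the interior of a crossing. So $L$ meets each unstable arc of length $r'$ at most once. Its volume in unit balls of $\R^d$ is then bounded, and it has polynomial growth. \qed

\end{document}
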